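\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{con}{Construction}

\title{\bf Non-trivial cross-$t$-intersecting families of subspaces
with the largest sum of sizes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a family of $k$-subspaces and a family of $\ell$-subspaces of a finite
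vector space. They form a non-trivial cross-$t$-intersecting pair if each member
of the first meets each member of the second in dimension at least $t$, while
neither family has a common $t$-subspace. Liu, Wang and Yao determined the pairs
with the largest sum of sizes, under explicit lower bounds on the dimension of
the space. We give a short, self-contained proof of their theorem in its whole
range. The main step is one bound on the number of $(t+1)$-dimensional
$t$-covers, which serves all five cases of the theorem.
\end{abstract}

\section{Introduction}

The theory of intersecting families starts from the theorem of Erd\H{o}s, Ko and
Rado \cite{EKR}: for large $n$, a biggest collection of $k$-subsets of an $n$-set
with pairwise intersections of size at least $t$ is obtained by fixing $t$
elements. Hilton and Milner \cite{HM} found, for $t=1$, the biggest collections
with no common element. Versions of these results for subspaces appear in
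\cite{FW,Hsieh} and in \cite{BBC,CLWZ}, respectively.

One may also impose the intersection condition between two non-empty families of
sets and maximize the sum of their sizes; see \cite{FT92,HM,WZ}. The variant for
$t=1$ in which neither family has a common element was solved by Frankl and
Tokushige \cite{FT98} and by Frankl \cite{Frankl}.

Throughout, $V$ is a vector space of dimension $n$ over $\mathbb{F}_q$, and
$\gb{V}{k}$ is the set of its $k$-subspaces. A non-empty family of subspaces is
\emph{non-trivial} if no $t$-subspace lies in all its members. Families
$\mf\subseteq\gb{V}{k}$ and $\mg\subseteq\gb{V}{\ell}$ are
\emph{cross-$t$-intersecting} when $\dim(F\cap G)\ge t$ for all
$(F,G)\in\mf\times\mg$. Wang and Zhang \cite{WZ} maximized $|\mf|+|\mg|$ over
non-empty cross-$t$-intersecting families, and Liu, Wang and Yao \cite{LWY} did
so over non-trivial ones. The sequel \cite{LWY2} classifies maximal pairs above a
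larger threshold, and so concerns different families.

The purpose of this paper is to simplify the proof of the main theorem of
\cite{LWY}. Its statement involves two constructions, the first of which is
needed only for $t=1$.

\begin{con}\label{con1}
Let $t=1$, $\ell\ge k\ge2$ and $n\ge k+\ell$. Given $A,B\in\gb{V}{k}$ with
$A\cap B=0$, put
\[
\mf_1=\{A,B\},\qquad
\mg_1=\Big\{G\in\gb{V}{\ell}: G\cap A\ne0,\ G\cap B\neq0\Big\}.
\]
\end{con}

\begin{con}\label{con2}
Let $t+1\le k,\ell<n$. Given $C\in\gb{V}{k+1}$ and $D\in\gb{V}{\ell+1}$, put
\begin{align*}
\mf_2&=\gb{C}{k}, & \mg_2&=\Big\{G\in\gb{V}{\ell}:\dim(G\cap C)\ge t+1\Big\},\\
\mg_3&=\gb{D}{\ell}, & \mf_3&=\Big\{F\in\gb{V}{k}:\dim(F\cap D)\ge t+1\Big\}.
\end{align*}
\end{con}

Each pair $(\mf_i,\mg_i)$ is cross-$t$-intersecting, and all six families have
zero intersection. For $\mg_1$ and $\mg_2$, note that a $(t+1)$-subspace is the
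intersection of the $\ell$-subspaces containing it, and apply this to the
$2$-subspaces meeting $A$ and $B$, or to the $(t+1)$-subspaces of $C$. The family
$\mf_3$ is handled in the same way as $\mg_2$.

Call a pair of non-trivial cross-$t$-intersecting families \emph{extremal} if its
sum of sizes is as large as possible. Below, $\delta$ is the Kronecker symbol.

\begin{thm}[Liu, Wang and Yao \cite{LWY}]\label{main}
Let the positive integers $n,k,\ell,t$ satisfy one of the rows of
Table~\ref{tab1}. Then each extremal pair $\mf\subseteq\gb{V}{k}$,
$\mg\subseteq\gb{V}{\ell}$ has the form shown in that row, for a suitable choice
of $A,B$, of $C$, or of $D$.
\end{thm}

\begin{table}[ht]
\centering
\caption{The extremal pairs}\label{tab1}
\smallskip
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|l|}
\hline
Case & Parameters & $n$ is at least & $(\mf,\mg)$\\ \hline
(i) & $t=1$, $\ell=k\ge3$ & $2k+3\delta_{2,q}+\delta_{3,q}$
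 & $(\mf_1,\mg_1)$ or $(\mg_1,\mf_1)$\\
(ii) & $t=1$, $\ell>k\ge2$ & $k+\ell+1+2\delta_{2,q}-\delta_{2,q}\delta_{2,k}$
 & $(\mf_1,\mg_1)$\\
(iii) & $t\ge1$, $\ell=k=t+1$ & $t+2$ & $(\mf_2,\mg_2)$\\
(iv) & $t\ge2$, $\ell>k=t+1$ & $\ell+t+2$ & $(\mf_2,\mg_2)$\\
(v) & $t\ge2$, $\ell\ge k\ge t+2$
 & $k+\ell-t+1+3\delta_{2,q}+\delta_{3,q}+\delta_{2,q}\delta_{2,t}$
 & $(\mf_2,\mg_2)$ or $(\mf_3,\mg_3)$\\ \hline
\end{tabular}
\end{table}

From \cite{LWY} we keep the plan of counting $(t+1)$-dimensional $t$-covers, and
of first asking which of the two families has such a cover. The proof becomes
short because of two changes. First, Proposition~\ref{key} bounds the number of
these covers for all $t$ at once, by looking at three members of the family. It
replaces the separate counts in \cite[Lemmas 3.1, 3.2, 3.5, 3.6 and 3.8]{LWY}.
Second, Proposition~\ref{upper} stops the usual branching process after two steps
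and measures every term against one quantity. Nothing then has to be optimized
over covering numbers or intersection dimensions, and one table of constants
takes the place of the thirteen lemmas of \cite[Section 5]{LWY} used for the
theorem. We assume nothing beyond the formula for the number of subspaces.

Section~\ref{sec2} contains the counting arguments, and Section~\ref{sec3}
derives Theorem~\ref{main} from them. After some remarks in Section~\ref{sec4},
the constants are verified in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

In this section $t+1\le k,\ell<n$, and either of $k,\ell$ may be the larger.
\emph{Points} and \emph{lines} are subspaces of dimension $1$ and $2$. Put
$[a]=(q^a-1)/(q-1)$. An $a$-dimensional space has
$\gb{a}{b}=\prod_{i=0}^{b-1}[a-i]/[b-i]$ subspaces of dimension $b$, and
\begin{equation}\label{ratio}
\frac{[a]}{[b]}\le q^{a-b}\quad(0\le a<b),\qquad
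\gb{m-1}{t}\Big/\gb{m}{t}=\frac{[m-t]}{[m]}\le q^{-t}\quad(m\ge t).
\end{equation}
We use the abbreviations
\[
K=[k-t+1],\qquad N=\gb{n-t-1}{\ell-t-1},\qquad U=\gb{k}{t}KN,
\]
and $U'$ denotes $U$ with $k$ and $\ell$ interchanged. A $(t+1)$-subspace lies in
exactly $N$ members of $\gb{V}{\ell}$. For a $(t+2)$-subspace the corresponding
number is
\begin{equation}\label{drop}
\frac{[\ell-t-1]}{[n-t-1]}\,N\le q^{\ell-n}N.
\end{equation}

A \emph{$t$-cover} of $\mf$ is a subspace meeting every member of $\mf$ in
dimension at least $t$. Thus $\mf$ is non-trivial exactly when it has no
$t$-cover of dimension $t$. Let $\mt(\mf)$ be the set, possibly empty, of its
$t$-covers of dimension $t+1$.

We start with the standard branching step of the $t$-cover method; compare
\cite{BBC,CLLW} and the lemma of Wen and Lv quoted as \cite[Lemma 2.1]{LWY}.

\begin{lem}\label{branch}
If a subspace $H$ is not a $t$-cover of $\mf\subseteq\gb{V}{k}$, then there is a
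list of at most $K$ subspaces of dimension $\dim H+1$ such that every $t$-cover
of $\mf$ containing $H$ contains one of them. In particular, if $\mf$ is
non-trivial, then each $t$-subspace lies in at most $K$ members of $\mt(\mf)$.
\end{lem}

\begin{proof}
Choose $F\in\mf$ with $\dim(F\cap H)<t$, and a $(k-t+1)$-subspace $Y$ of $F$ with
$Y\cap H=0$. A $t$-cover meets $F$ in dimension at least $t$, so it contains one
of the $K$ points $x$ of $Y$. List the subspaces $H+x$.
\end{proof}

\begin{prop}\label{upper}
Let $\mf\subseteq\gb{V}{k}$ and $\mg\subseteq\gb{V}{\ell}$ be non-trivial and
cross-$t$-intersecting, and let $Kq^{\ell-n}\le\eps\le1$. If $\mg$ has a
$t$-cover of dimension $m$ and $a=\gb{m}{t}/\gb{k}{t}$, then
\[
|\mg|\le aU\qquad\text{and}\qquad |\mg|\le\eps aU+(1-\eps)|\mt(\mf)|N.
\]
In particular, both bounds hold with $a=1$.
\end{prop}

\begin{proof}
Every $G\in\mg$ contains a $t$-subspace of the given cover, and is itself a
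$t$-cover of $\mf$. By Lemma~\ref{branch}, there are $p\le\gb{m}{t}K$ distinct
$(t+1)$-subspaces such that every $G\in\mg$ contains one of them. Hence
$|\mg|\le pN\le aU$. Suppose that $j$ of them belong to $\mt(\mf)$. By
Lemma~\ref{branch} and \eqref{drop}, each of the others lies in at most $\eps N$
members of $\mg$. So $|\mg|\le jN+(p-j)\eps N=\eps pN+(1-\eps)jN$, which gives
the second bound. Any member of $\mf$ is a $t$-cover of $\mg$, so $m=k$ is always
allowed.
\end{proof}

For the sizes of the constructions, a union bound is enough.

\begin{lem}\label{lower}
Put $\eta=[k-t]q^{\ell-n}$. In Constructions \ref{con1} and \ref{con2},
respectively,
\[
|\mg_1|\ge(1-2\eta)U,\qquad
|\mg_2|\ge(1-\eta)\gb{k+1}{t+1}N=(1-\eta)\frac{[k+1]}{[t+1]K}\,U.
\]
\end{lem}

\begin{proof}
Fix points $x\subseteq A$ and $y\subseteq B$. An $\ell$-subspace $G\supseteq x+y$
with $(G\cap A,G\cap B)\ne(x,y)$ contains one of the $2[k-1]$ three-dimensional
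subspaces of $A+y$ or $x+B$ through $x+y$. By \eqref{drop}, at least $(1-2\eta)N$
members of $\mg_1$ satisfy $(G\cap A,G\cap B)=(x,y)$. Sum over the $[k]^2$ pairs
$(x,y)$.

Likewise, each $T\in\gb{C}{t+1}$ lies in $[k-t]$ members of $\gb{C}{t+2}$, so at
least $(1-\eta)N$ members of $\mg_2$ satisfy $G\cap C=T$. Sum over $T$.
\end{proof}

Call $\mf\subseteq\gb{V}{k}$ \emph{flat} if its members lie in a common
$(k+1)$-subspace. The following observation is taken from the proof of
\cite[Proposition 2.8]{LWY}.

\begin{lem}\label{flat}
If $(\mf,\mg)$ is extremal and $\mf$ is flat, then $(\mf,\mg)=(\mf_2,\mg_2)$ for
some $C$.
\end{lem}

\begin{proof}
Let $\mf\subseteq\gb{C}{k}$ with $\dim C=k+1$, and let $G\in\mg$. Then
$\dim(G\cap C)\ge t$, and equality would put $G\cap C$ inside every member of
$\mf$. So $\mf\subseteq\mf_2$ and $\mg\subseteq\mg_2$, and both inclusions are
equalities because the pair is extremal.
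\end{proof}

We now come to the main step. Lemma~\ref{branch} gives
$|\mt(\mf)|\le\gb{k}{t}K$ for every non-trivial $\mf$. Outside the two situations
seen in the constructions, this can be improved.

\begin{prop}\label{key}
Let $\mf\subseteq\gb{V}{k}$ be non-trivial, and put $\mt=\mt(\mf)$.
\begin{itemize}
\item[\rm(a)] If $|\mf|=2$, then $|\mt|\le K^2$.
\item[\rm(b)] If $|\mf|\ge3$ and $\mf$ is not flat, then
$|\mt|\le2\gb{k-1}{t}K$. If in addition $t=1$, then
\[
|\mt|\le[k-1]\big([k]+q^{k-1}\big)=[k]^2-q^{2k-2}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Observe that $T\cap F$ has codimension at most $1$ in $T$ whenever $T\in\mt$ and
$F\in\mf$.

(a) Let $\mf=\{A,B\}$ and $T\in\mt$. Then $\dim(T\cap A\cap B)\ge t-1$, so by
non-triviality $A\cap B$ is a $(t-1)$-subspace of $T$. Hence $T$ contains one of
the $K$ subspaces of dimension $t$ between $A\cap B$ and $A$. Now apply
Lemma~\ref{branch}.

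(b) There are two possibilities.

\medskip\noindent\textbf{Case 1.} Some $A,B\in\mf$ satisfy $\dim(A\cap B)=k-1$.
\medskip

Put $S=A\cap B$ and $C=A+B$. As $\mf$ is not flat, some $E\in\mf$ has
$\dim(E\cap C)\le k-1$. By Lemma~\ref{branch}, at most $\gb{k-1}{t}K$ members of
$\mt$ contain a $t$-subspace of $S$. Any other $T\in\mt$ satisfies
$T=(T\cap A)+(T\cap B)\subseteq C$, and so contains a $t$-subspace of $E\cap C$.
There are again at most $\gb{k-1}{t}K$ of these.

If $t=1$, a cover of the second kind is a line of $C$ that misses $S$ and passes
through a point of $E\cap C$. A point of $C$ lies on at most $[k]-[k-1]=q^{k-1}$
lines of $C$ missing $S$. This gives the sharper bound.

\medskip\noindent\textbf{Case 2.} Distinct members of $\mf$ meet in dimension at
most $k-2$.
\medskip

Take distinct $A,B,E\in\mf$, and let $\mx$ be the set of $t$-subspaces of $A$
that lie in some member of $\mt$. Every $T\in\mt$ contains some $X\in\mx$, and
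every $X\in\mx$ meets both $B$ and $E$ in dimension at least $t-1$.

Suppose that $X\in\mx$ lies in neither $B$ nor $E$. Then $X+B$ and $X+E$ have
dimension $k+1$, and they are distinct because $\dim(B+E)\ge k+2$. Any $T\in\mt$
through $X$ satisfies
\[
T=X+(T\cap B)=X+(T\cap E)\subseteq(X+B)\cap(X+E).
\]
The last space has dimension at most $k$, so $X$ lies in at most $[k-t]$ members
of $\mt$. By \eqref{ratio}, there are at most $2\gb{k-2}{t}\le\gb{k-1}{t}$ other
members of $\mx$, and each lies in at most $K=[k-t]+q^{k-t}$ members of $\mt$.
Therefore
\begin{equation}\label{count}
|\mt|\le[k-t]\,|\mx|+q^{k-t}\gb{k-1}{t}.
\end{equation}

For $t=1$, inserting $|\mx|\le[k]$ gives the sharper bound. In general, choose a
$(k-2)$-subspace $S$ with $A\cap B\subseteq S\subseteq A$. Each $X\in\mx$ has
$\dim(X\cap S)\ge t-1$, so $\dim(X+S)\le k-1$, and $X$ lies in one of the $q+1$
hyperplanes of $A$ through $S$. Thus $|\mx|\le(q+1)\gb{k-1}{t}$. Since
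$(q+1)[k-t]+q^{k-t}=2K-1$, the result follows from \eqref{count}.
\end{proof}

\section{Proof of the main result}\label{sec3}

Fix an extremal pair $(\mf,\mg)$ as in Theorem~\ref{main}, and put
$W=\max\{U,U'\}$. Call a family \emph{special} if it is flat, or if $t=1$ and it
has exactly two members. We first show, for cases (i), (ii), (iv) and (v)
together, that one of the two families is special. The subsections then identify
the pair and deal with case (iii).

\begin{table}[ht]
\centering
\caption{Constants for cases (i), (ii), (iv) and (v)}\label{tab2}
\smallskip
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|ccccc|c|}
\hline
Case & Condition & $\eps$ & $\gamma$ & $\alpha$ & $\theta$ & $\lambda$
 & Left side of \eqref{check}\\ \hline
(i), (ii) & $q=2$, $k\ge3$ & $1/8$ & $1/8$ & $3/7$ & $3/4$ & $7/8$ & $6/7$\\
(ii) & $q=k=2$ & $1/4$ & $1/4$ & $3/7$ & $5/9$ & $7/8$ & $6/7$\\
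(i), (ii) & $q\ge3$ & $1/3$ & $1/3$ & $1/3$ & $5/9$ & $5/6$ & $22/27$\\ \hline
(iv) & any $q$ & $3/16$ & $2/5$ & $1/5$ & $3/7$ & $5/8$ & $431/700$\\ \hline
(v) & $q=t=2$ & $1/16$ & $1/16$ & $1/5$ & $1/2$ & $31/56$ & $87/160$\\
(v) & $q\le3$, $(q,t)\ne(2,2)$ & $1/6$ & $1/6$ & $1/5$ & $1/4$ & $15/32$
 & $49/120$\\
(v) & $q\ge4$ & $1/3$ & $1/3$ & $1/5$ & $1/8$ & $11/16$ & $2/3$\\ \hline
\end{tabular}
\end{table}

Take $\eps,\gamma,\alpha,\theta,\lambda$ from Table~\ref{tab2}. Every row
satisfies
\begin{equation}\label{check}
\max\{2\alpha,\ \eps+\gamma,\ \eps+(1-\eps)\theta+\alpha\gamma\}<\lambda.
\end{equation}
The next lemma says what the constants mean. It is obtained by substituting the
bounds on $n$ into the results of Section~\ref{sec2}; the details are in
Section~\ref{sec5}.

\begin{lem}\label{const}
In cases {\rm(i), (ii), (iv)} and {\rm(v)} the following statements hold.
\begin{itemize}
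\item[\rm(a)] $Kq^{\ell-n}\le\eps$ and $\gb{t+1}{t}\le\alpha\gb{\ell}{t}$.
\item[\rm(b)] $|\mt(\ma)|N\le\theta U$ for each non-trivial
$\ma\subseteq\gb{V}{k}$ that is not special.
\item[\rm(c)] In {\rm(ii)} and {\rm(iv)}, $U'\le\gamma U$. In {\rm(i)} and
{\rm(v)}, $\gamma=\eps$, and {\rm(a)} and {\rm(b)} remain true when $k$ and
$\ell$ are interchanged.
\item[\rm(d)] $|\mf|+|\mg|\ge\lambda W$.
\end{itemize}
\end{lem}

\begin{prop}\label{special}
In cases {\rm(ii)} and {\rm(iv)}, $\mf$ is special. In cases {\rm(i)} and
{\rm(v)}, $\mf$ or $\mg$ is special.
\end{prop}

\begin{proof}
We use Lemma~\ref{const} throughout. The first task is to arrange that
\begin{equation}\label{small}
|\mf|\le\gamma W,\qquad\text{and}\qquad
|\mf|\le\alpha\gamma W\ \text{ if }\mt(\mf)\ne\emptyset.
\end{equation}
Apply Proposition~\ref{upper} with the two families exchanged, taking $m=\ell$,
or $m=t+1$ if $\mt(\mf)\ne\emptyset$. In (ii) and (iv), its first bound gives
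\eqref{small} because $U'\le\gamma U$. In (i) and (v), its second bound gives
\eqref{small} provided that $\mt(\mg)=\emptyset$. We may assume this after
interchanging $(\mf,k)$ and $(\mg,\ell)$ if necessary. Indeed, if $\mt(\mf)$ and
$\mt(\mg)$ were both non-empty, the first bound would give
$|\mf|+|\mg|\le\alpha U'+\alpha U\le2\alpha W<\lambda W$.

Now bound $|\mg|$ by Proposition~\ref{upper} with $a=1$. If $\mt(\mf)=\emptyset$,
then $|\mf|+|\mg|\le(\eps+\gamma)W$. If $\mt(\mf)\ne\emptyset$ and $\mf$ is not
special, then
\[
|\mf|+|\mg|\le\big(\eps+(1-\eps)\theta+\alpha\gamma\big)W.
\]
By \eqref{check}, both conclusions contradict Lemma~\ref{const}(d).
\end{proof}

\subsection{Proof of Theorem \ref{main} (i) and (ii)}

By Proposition~\ref{special} we may assume that $\mf$ is special, after swapping
the families in (i) if needed. To see that $\mf$ is not flat, we compare the two
constructions.

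There are $\gb{k+1}{2}N$ pairs $(L,G)$ with $L\in\gb{C}{2}$ and
$L\subseteq G\in\mg_2$, and every $G\in\mg_2$ occurs. If $\ell=k\ge3$, each of
the $[k+1]$ hyperplanes of $C$ occurs at least twice. If $\ell>k$, a subspace $G$
containing $C$ occurs $\gb{k+1}{2}\ge[k+1]$ times. As $|\mf_2|=[k+1]$, in either
case
\[
|\mf_2|+|\mg_2|\le\gb{k+1}{2}N+1.
\]
On the other hand, $2[k]q^{\ell-n}\le2\eps\le2/3\le q/(q+1)$, so
Lemma~\ref{lower} yields
\[
|\mf_1|+|\mg_1|\ge2+[k]\Big([k]-\frac{q[k-1]}{q+1}\Big)N=\gb{k+1}{2}N+2.
\]
So $(\mf_2,\mg_2)$ is not extremal, and $\mf$ is not flat by Lemma~\ref{flat}.
Hence $\mf=\{A,B\}$, where $A\cap B=0$ by non-triviality. Then
$\mg\subseteq\mg_1$, with equality because the pair is extremal.\qed

\subsection{Proof of Theorem \ref{main} (iii)}

Here $K=q+1$, $\mg\subseteq\mt(\mf)$ and $\mf\subseteq\mt(\mg)$. Both families
have at least two members. Suppose that neither is flat. By
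Proposition~\ref{key}, $|\mf|+|\mg|$ is at most $2+(q+1)^2$ if one family has
exactly two members, and at most $4(q+1)$ otherwise. Both numbers are smaller
than
\[
2(q^2+q+1)\le2[t+2]=|\mf_2|+|\mg_2|,
\]
a contradiction. So one family is flat, and Lemma~\ref{flat} gives
$\mf=\mg=\gb{C}{t+1}$ for some $C\in\gb{V}{t+2}$.\qed

\subsection{Proof of Theorem \ref{main} (iv) and (v)}

For $t\ge2$, a special family is flat. By Proposition~\ref{special}, either $\mf$
is flat, or we are in case (v) and $\mg$ is flat. Lemma~\ref{flat} gives
$(\mf_2,\mg_2)$ in the first situation and, with the families exchanged,
$(\mf_3,\mg_3)$ in the second.\qed

\section{Concluding remarks}\label{sec4}

The proof of Proposition~\ref{special} uses extremality only through
Lemma~\ref{const}(d). It therefore also gives a stability statement in cases (i),
(ii), (iv) and (v). If $\mf$ and $\mg$ are non-trivial and
cross-$t$-intersecting, and $(|\mf|+|\mg|)/W$ exceeds the entry in the last
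column of Table~\ref{tab2}, then one of the two families is special.

Proposition~\ref{key} does not depend on $n$. The lower bounds on $n$ outside
case (iii) serve to make the constants in Table~\ref{tab2} valid. They are the
same as in \cite{LWY}, and we make no claim for smaller $n$.

\section{Some inequalities}\label{sec5}

It remains to justify the entries of Table~\ref{tab2}.

\begin{proof}[Proof of Lemma \ref{const}]
(a) We estimate $Kq^{\ell-n}$ together with $\eta=[k-t]q^{\ell-n}$. In (iv), and
in (ii) with $q=k=2$, we have $k=t+1$ and $n-\ell\ge4$. Hence
$Kq^{\ell-n}\le(q+1)/q^4\le3/16$ and $\eta\le1/16$.

In the other rows put $d=n-k-\ell+t$. Since $[a]<q^a/(q-1)$,
\[
Kq^{\ell-n}<\frac{1}{(q-1)q^{d-1}},\qquad \eta<\frac{1}{(q-1)q^{d}},
\]
and Table~\ref{tab1} gives the following bounds.
\[
\begin{array}{r|cccc}
 & q=t=2 & q=2 & q=3 & q\ge4\\ \hline
d\ge & 5 & 4 & 2 & 1\\
Kq^{\ell-n}\le & 1/16 & 1/8 & 1/6 & 1/3\\
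\eta\le & 1/32 & 1/16 & 1/18 & 1/12
\end{array}
\]
Next, $\ell\ge t+2$ in all four cases, so
$\gb{t+1}{t}/\gb{\ell}{t}\le\gb{t+1}{t}/\gb{t+2}{t}=[2]/[t+2]$. For $t=1$ this
is $3/7$ when $q=2$, and at most $1/3$ when $q\ge3$. For $t\ge2$ it is at most
$1/(q^2+1)\le1/5$.

(b) We must bound $r=|\mt(\ma)|/\big(\gb{k}{t}K\big)$ by $\theta$, and we use
Proposition~\ref{key}. If $t=1$, then $r\le1-(q^{k-1}/[k])^2$. Here
$q^{k-1}/[k]$ exceeds $1-1/q$, and equals $2/3$ when $q=k=2$. In (iv),
$r\le\max\{q+1,2\}/[t+1]\le[2]/[3]\le3/7$. In (v), the condition $2\le t\le k-2$
gives $K\le[k-1]\le\gb{k-1}{t}$. So $r\le2\gb{k-1}{t}/\gb{k}{t}\le2q^{-t}$,
whether or not $|\ma|=2$.

(c) In (i) and (v), the arguments above use only $k,\ell\ge t+2$ and the lower
bound on $d$, and these conditions are symmetric in $k$ and $\ell$. In (ii) and
(iv) we have $\ell>k$ and $n>k+\ell$. The identity
$N=\gb{n}{\ell}\gb{\ell}{t+1}/\gb{n}{t+1}$ and \eqref{ratio} give
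\[
\frac{U'}{U}=c\,\gb{n}{k}\Big/\gb{n}{\ell}
=c\prod_{i=0}^{\ell-k-1}\frac{[\ell-i]}{[n-k-i]}\le c\,q^{k+\ell-n},
\qquad\text{where }c=\frac{[\ell-t+1]\,[k-t]}{[\ell-t]\,[k-t+1]}.
\]
As $[j+1]/[j]=q+1/[j]$ decreases with $j$, we have $c\le1$. Thus $U'/U\le1/3$
whenever $q\ge3$. Let $q=2$. In (ii) we get $U'/U\le1/8$ for $k\ge3$, and
$U'/U\le1/4$ for $k=2$. In (iv), $c\le[3]/[2]^2=7/9$, so $U'/U\le7/18<2/5$.

(d) We insert the bounds on $\eta$ from (a) into Lemma~\ref{lower}. If $t=1$,
then $W=U$, and $|\mg_1|/U\ge1-2\eta$ is at least $7/8$ for $q=2$ and at least
$5/6$ for $q\ge3$. In (iv), $W=U$ and
\[
\frac{|\mg_2|}{U}\ge\frac{15}{16}\cdot\frac{[t+2]}{[t+1](q+1)}
\ge\frac{15}{16}\cdot\frac{q}{q+1}\ge\frac58.
\]
In (v), $[k+1]\ge q^tK$ gives $|\mg_2|/U\ge(1-\eta)q^t/[t+1]$. The factor
$q^t/[t+1]$ exceeds $1-1/q$, and equals $4/7$ when $q=t=2$. So in the last three
rows of Table~\ref{tab2}, $|\mg_2|/U$ is at least
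\[
\frac{31}{32}\cdot\frac47=\frac{31}{56},\qquad
\frac{15}{16}\cdot\frac12=\frac{15}{32},\qquad
\frac{11}{12}\cdot\frac34=\frac{11}{16},
\]
respectively. By symmetry $|\mf_3|\ge\lambda U'$ as well. In every case some
construction has sum of sizes at least $\lambda W$, and hence so does an extremal
pair.
\end{proof}

\end{document}
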